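# A short proof of the effective Maxwell equations for periodic perfect conductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schweizer and Urban derived effective Maxwell equations for periodic perfect conductors whose complement is a simple Helmholtz domain. We obtain their theorem from one limit of the product rule for div(u × v) and from Parseval's identity. Test fields of mean zero identify the two-scale limits, and test fields of non-zero mean give the effective equations. The proof also covers oblique conductors. For these, we show by an example that the constraint on the electric field must be stated without coordinates.

## 1. Introduction

### Previous results

The result in question is Theorem 4.1 of Schweizer and Urban [SU]. All numbering refers to the arXiv version of March 2017. The theorem uses the geometric average of Bouchitté, Bourel and Felbacq [BBF], and its final step follows Lipton and Schweizer [LS].

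The proof in [SU] rests on eleven auxiliary results: 2.5–2.7, 2.11, 2.12, 3.1–3.3, 3.5, 3.7 and 3.8. These construct line integrals of curl-free $L^2$ fields and develop the geometric average. They then derive two div–curl cell problems, prove existence and uniqueness for each, and classify the solutions.

The theorem is applied to transmission problems in [OSUV]. Poelstra, Schweizer and Urban [PSU] extend the geometric average to more general inclusions, and Urban's thesis [U] uses the geometric average for perfect and for highly conducting materials. I did not have access to the full texts of [PSU] and [U]. My detailed comparison is therefore with [SU], and I claim no priority for a coordinate-free formulation as such.

### What is new

The contribution is the proof in Section 3. Write $\langle\cdot\rangle$ for the cell mean and $E_0,H_0$ for the two-scale limits. One lemma, applied to the laws of Faraday and Ampère, gives

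$$
\langle v\rangle\cdot\operatorname{curl}\hat E=i\omega\mu_0\langle H_0\cdot v\rangle,
\qquad
\langle v\rangle\cdot\operatorname{curl}\hat H=-i\omega\varepsilon_0\langle E_0\cdot v\rangle .
$$

Here $v$ is any periodic curl-free field, which in the second identity must vanish on the conductor.

The point is to derive these identities *before* identifying $E_0$ and $H_0$. When $\langle v\rangle=0$, they are exactly the orthogonality relations that determine $E_0$ and $H_0$. So the cell problems need not be derived and classified separately. We also need no line integrals of $L^2$ fields, no traces, and no duality theory for the geometric average. The cell fields are defined by orthogonal projection.

The ingredients are classical. Oscillating test functions go back to Tartar and are also used in [LS, SU]. Identity (3) below is a periodic form of the compensated compactness of Murat and Tartar. No result of [SU], [LS], [PSU] or [U] is used.

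We add no hypothesis to those of [SU], and we require only $L^2$ solutions. Section 4 deduces the theorem in its printed form. Section 5 shows that, for $L^2$ solutions, the printed form fails for oblique plates. That example is independent of the proof.

## 2. Setting and statement

Let $\mathbb T=\mathbb R^3/\mathbb Z^3$ and $\langle g\rangle=\int_{\mathbb T}g\,dy$. Let $\Sigma\subset\mathbb T$ be non-empty and open with Lipschitz boundary, and put $U=\mathbb T\setminus\overline\Sigma$. As in [SU], we assume that $U$ is a *simple Helmholtz domain*:

**(H)** Every curl-free field in $L^2(U;\mathbb C^3)$ has the form $c+\nabla\phi$ with $c\in\mathbb C^3$ and $\phi\in H^1(U)$.

Let $R\Subset\Omega\subset\mathbb R^3$ be open. Let $R_\eta$ be the union of those cubes $\eta(k+[-\frac12,\frac12]^3)$, $k\in\mathbb Z^3$, that lie in $R$. The conductor is $\Sigma_\eta=\{x\in R_\eta: x/\eta\in\Sigma\}$.

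Fix $\omega,\varepsilon_0,\mu_0>0$. For a sequence $\eta\to0$, we consider fields $E^\eta,H^\eta$ that are bounded in $L^2(\Omega;\mathbb C^3)$ and satisfy, in the sense of distributions,

$$
\begin{aligned}
\operatorname{curl}E^\eta&=i\omega\mu_0H^\eta &&\text{in }\Omega,\\
\operatorname{curl}H^\eta&=-i\omega\varepsilon_0E^\eta &&\text{in }\Omega\setminus\overline{\Sigma_\eta},\\
E^\eta=H^\eta&=0 &&\text{a.e. in }\Sigma_\eta .
\end{aligned}
\tag{1}
$$

Dot and cross products are bilinear. All subspaces below are invariant under complex conjugation, so orthogonality to them has its usual meaning.

### Standard facts

**Two-scale compactness** [N, A]. A bounded sequence $u^\eta$ in $L^2(\Omega)$ has a subsequence with a two-scale limit $u_0\in L^2(\Omega\times\mathbb T)$:

$$
u^\eta\,g(\cdot/\eta)\to\langle u_0\,g\rangle\quad\text{in }\mathcal D'(\Omega)\qquad\text{for all }g\in L^2(\mathbb T).
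$$

The usual statement has continuous $g$. It extends to $g\in L^2$ by density, because

$$
\|g(\cdot/\eta)\|_{L^2(Q)}\le C_Q\|g\|_{L^2(\mathbb T)}\qquad(Q\text{ bounded},\ \eta\le1).
\tag{2}
$$

**Lipschitz sets.** Let $A\subset\mathbb T$ be open and Lipschitz. Functions in $H^1(A)$ extend to $H^1(\mathbb T)$, and $\nabla H^1(A)$ is closed in $L^2$ by Poincaré's inequality. A field in $H(\operatorname{curl},\mathbb T)$ that vanishes on $A$ is an $H(\operatorname{curl})$-limit of fields in $C_c^\infty(\mathbb T\setminus\overline A)$. To see this, localise by a partition of unity, translate away from $A$ in each boundary chart, and mollify; compare [GR, Chapter I, §2].

**Fourier series.** Put $G=\nabla H^1(\mathbb T)$. An $L^2$ field on $\mathbb T$ is curl-free exactly when its $m$-th Fourier coefficient is parallel to $m$ for every $m\ne0$. Hence the curl-free fields form the space $\mathcal C=\mathbb C^3+G$. Moreover,

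$$
\langle u\times v\rangle=\langle u\rangle\times\langle v\rangle\qquad(u,v\in\mathcal C),
\tag{3}
$$

because every term with $m\ne0$ in Parseval's identity is a cross product of parallel vectors.

### The effective quantities

The *winding vector* of a loop in $\mathbb T$ is the difference $\ell\in\mathbb Z^3$ of the endpoints of a lift to $\mathbb R^3$. For open $A\subset\mathbb T$, put

$$
N(A)=\{c\in\mathbb C^3:\ c\cdot\ell=0\text{ for the winding vector }\ell\text{ of every loop in }A\}.
$$

**Lemma 1.** *For Lipschitz $A$ and $c\in\mathbb C^3$, the following are equivalent:*

1. *$c\in N(A)$;*
2. *$c=\nabla\phi$ on $A$ for some $\phi\in H^1(A)$;*
3. *$c=\langle v\rangle$ for some $v\in\mathcal C$ that vanishes on $A$.*

*Proof.* The circulation of the constant field $c$ along a loop is $c\cdot\ell$. So $c\in N(A)$ exactly when $c$ has a smooth potential on $A$. Such a potential has bounded gradient and so lies in $H^1(A)$. Conversely, an $H^1$ potential of $c$ is locally affine, hence smooth. The last two conditions correspond through $v=c-\nabla\phi$, with $\phi$ extended to $\mathbb T$. ∎

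*The geometric average.* By Lemma 1, the constant $c$ in (H) is determined modulo $N(U)$. The geometric average $\oint u$ of $u=c+\nabla\phi$ is the representative orthogonal to $N(U)$. This linear map is bounded, since it has finite rank and closed kernel $\nabla H^1(U)$.

*The electric cell field.* Put

$$
X=\{v\in\mathcal C: v=0\text{ on }\Sigma\},\qquad X_0=X\cap G .
$$

By Lemma 1, the mean maps the Hilbert space $X$ onto $N(\Sigma)$, with kernel $X_0$. So for each $c\in N(\Sigma)$ there is exactly one field $\mathcal E(c)$ with

$$
\mathcal E(c)\in X,\qquad\langle\mathcal E(c)\rangle=c,\qquad\mathcal E(c)\perp X_0 .
\tag{4}
$$

*The magnetic cell field.* For each $c\in\mathbb C^3$ there is exactly one field $\mathcal H(c)$ with

$$
\mathcal H(c)\in\mathbf 1_U(c+G),\qquad\mathcal H(c)\perp G .
\tag{5}
$$

It is $\mathbf 1_Uc$ minus its orthogonal projection onto the closed space $\mathbf 1_UG$.

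*The coefficients.* The maps $\mathcal E$ and $\mathcal H$ are linear and send real vectors to real fields. Let $P$ be the orthogonal projection onto $N(\Sigma)$, and set

$$
(\varepsilon_{\rm eff})_{kl}=\langle\mathcal E(Pe_k)\cdot\mathcal E(Pe_l)\rangle,
\qquad
\mu_{\rm eff}\,c=\langle\mathcal H(c)\rangle .
$$

Let $\hat\varepsilon,\hat\mu$ equal these matrices in $R$ and the identity in $\Omega\setminus R$.

*The limit fields.* Pass to a subsequence with two-scale limits $E_0,H_0$, and define

$$
\hat E=\langle E_0\rangle\ \text{ in }\Omega,\qquad
\hat H=\oint H_0\ \text{ in }R,\qquad
\hat H=\langle H_0\rangle\ \text{ in }\Omega\setminus R .
$$

The proof will show that $H_0(x,\cdot)$ is curl-free in $U$, so $\hat H$ is a well-defined $L^2$ field.

**Theorem 2.** *In this setting,*

$$
\begin{aligned}
&\text{(a)}&\operatorname{curl}\hat E&=i\omega\mu_0\,\hat\mu\hat H&&\text{in }\mathcal D'(\Omega),\\
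&\text{(b)}&\operatorname{curl}\hat H&=-i\omega\varepsilon_0\,\hat E&&\text{in }\mathcal D'(\Omega\setminus\overline R),\\
&\text{(c)}&c\cdot\operatorname{curl}\hat H&=-i\omega\varepsilon_0\,c\cdot\hat\varepsilon\hat E&&\text{in }\mathcal D'(\Omega),\text{ for all }c\in N(\Sigma),\\
&\text{(d)}&\hat E&\in N(\Sigma)&&\text{a.e. in }R,\\
&\text{(e)}&\hat H&\perp N(U)&&\text{a.e. in }R.
\end{aligned}
$$

Since (a) and (c) hold in all of $\Omega$, they include the interface conditions on $\partial R$.

## 3. The proof

**Lemma 3.** *Let $S=\Sigma$ or $S=\emptyset$. Let $u^\eta,f^\eta$ be bounded in $L^2(\Omega;\mathbb C^3)$, with two-scale limits $u_0,f_0$. Suppose that $\operatorname{curl}u^\eta=f^\eta$ in $\{x\in\Omega:x/\eta\notin\overline S\}$. Then:*

*(i) $u_0(x,\cdot)$ is curl-free in $\mathbb T\setminus\overline S$ for a.e. $x$;*

*(ii) $\operatorname{div}\langle u_0\times v\rangle=\langle f_0\cdot v\rangle$ in $\mathcal D'(\Omega)$ for every $v\in\mathcal C$ that vanishes on $S$.*

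*Proof.* For $v\in C_c^\infty(\mathbb T\setminus\overline S;\mathbb C^3)$, the product rule gives

$$
\operatorname{div}\big(u^\eta\times v(\cdot/\eta)\big)
=f^\eta\cdot v(\cdot/\eta)-\eta^{-1}u^\eta\cdot(\operatorname{curl}v)(\cdot/\eta)
\quad\text{in }\mathcal D'(\Omega).
\tag{6}
$$

Multiply by $\eta$ and let $\eta\to0$. This gives $\langle u_0\cdot\operatorname{curl}v\rangle=0$ a.e., which is (i).

For fixed $\eta$, approximation and (2) extend (6) to every $v\in H(\operatorname{curl},\mathbb T)$ that vanishes on $S$. If $v$ is curl-free, the last term is absent, and the limit $\eta\to0$ is (ii). ∎

Here and below, separability lets us choose the exceptional null set of points $x$ independently of $v$.

### Proof of Theorem 2

Apply Lemma 3 to $u^\eta=E^\eta$ with $S=\emptyset$, and to $u^\eta=H^\eta$ with $S=\Sigma$.

**Step 1: two identities.** Each compact subset of $R$ lies in $R_\eta$ for small $\eta$, so $E_0=H_0=0$ on $R\times\Sigma$. By (i) and (H), for a.e. $x\in R$,

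$$
E_0\in X,\qquad H_0\in\mathbf 1_U(\hat H+G).
\tag{7}
$$

Now (d) follows from Lemma 1, and (e) from the definition of $\oint$. By (3),

$$
\langle E_0\times v\rangle=\hat E\times\langle v\rangle\quad(v\in\mathcal C),
\qquad
\langle H_0\times v\rangle=\hat H\times\langle v\rangle\quad(v\in X).
\tag{8}
$$

In the second identity, the factor $\mathbf 1_U$ from (7) can be dropped because $v$ vanishes on $\Sigma$. Inserting (8) into (ii) gives, in $\mathcal D'(R)$,

$$
\langle v\rangle\cdot\operatorname{curl}\hat E=i\omega\mu_0\langle H_0\cdot v\rangle\qquad(v\in\mathcal C),
\tag{9}
$$

$$
\langle v\rangle\cdot\operatorname{curl}\hat H=-i\omega\varepsilon_0\langle E_0\cdot v\rangle\qquad(v\in X).
\tag{10}
$$

**Step 2: test fields of mean zero.** If $\langle v\rangle=0$, the left sides of (9) and (10) vanish. Thus $H_0\perp G$ and $E_0\perp X_0$. Together with (7), these are the defining properties (4) and (5). Hence

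$$
E_0=\mathcal E(\hat E),\qquad H_0=\mathcal H(\hat H)\qquad\text{a.e. in }R.
\tag{11}
$$

On $\Omega\setminus\overline R$, the same argument applies with $\Sigma$ replaced by $\emptyset$. In that case (H) holds by Fourier series, and $\mathcal E(c)=\mathcal H(c)=c$. If $|\partial R|=0$, this gives

$$
E_0=\hat E,\qquad H_0=\hat H\qquad\text{a.e. in }\Omega\setminus R.
\tag{12}
$$

The case $|\partial R|>0$ is treated in Step 4. By (12), the identities (8) also hold outside $R$. Therefore (9) and (10) hold in $\mathcal D'(\Omega)$.

**Step 3: test fields of non-zero mean.** By (11) and (12), a.e. in $\Omega$,

$$
\langle H_0\rangle=\hat\mu\hat H,
\qquad
\langle E_0\cdot\mathcal E(c)\rangle=c\cdot\hat\varepsilon\hat E\quad(c\in N(\Sigma)).
$$

So (9) with constant $v$ is (a), and (10) with $v=\mathcal E(c)$ is (c). Equation (b) is the weak limit of the second equation in (1).

**Step 4: proof of (12) when $|\partial R|>0$.** Let $\zeta$ be a Lipschitz function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put $\chi_\eta=\zeta(\operatorname{dist}(\cdot,R_\eta)/\eta)$.

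If $\operatorname{dist}(x,R_\eta)\le2\eta$, then $B(x,4\eta)\cap R$ contains a cube of volume $\eta^3$. At a Lebesgue density point of $\mathbb R^3\setminus R$, this is impossible for small $\eta$. On the other hand, each point of $R$ eventually lies in $R_\eta$. Hence $\chi_\eta\to\mathbf 1_{\mathbb R^3\setminus R}$ and $\eta\nabla\chi_\eta\to0$, boundedly and almost everywhere.

Let $F^\eta$ be $E^\eta$ or $H^\eta$. By (1), on $\Omega\setminus R_\eta$ it is divergence-free and its curl is bounded in $L^2$. Thus $\chi_\eta F^\eta$ has two-scale limit $\mathbf 1_{\Omega\setminus R}F_0$, while $\eta\operatorname{curl}(\chi_\eta F^\eta)$ and $\eta\operatorname{div}(\chi_\eta F^\eta)$ tend to $0$ in $L^1_{\rm loc}(\Omega)$. Test these two expressions with $\theta(x)g(x/\eta)$, where $\theta\in C_c^\infty(\Omega)$ and $g\in C^\infty(\mathbb T)$. It follows that, for a.e. $x\notin R$, the field $F_0(x,\cdot)$ is curl-free and divergence-free on $\mathbb T$. It is therefore constant, which is (12). ∎

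## 4. The theorem in its printed form

In [SU], $\mathcal N_A$ is the set of indices $k$ such that no loop in $A$ has a winding vector with $\ell_k\neq0$. In our notation,

$$
\mathcal N_A=\{k: e_k\in N(A)\}.
$$

Theorem 4.1 of [SU] asserts (a), (b), equation (c) for $c=e_k$ with $k\in\mathcal N_\Sigma$, and

$$
\text{(d′)}\quad\hat E_k=0\text{ in }R\text{ for }k\notin\mathcal N_\Sigma,
\qquad
\text{(e′)}\quad\hat H_k=0\text{ in }R\text{ for }k\in\mathcal N_U .
$$

Its definitions compare with ours as follows.

* **Permeability.** Condition (5) with $c=e_k$ is the weak form of the Neumann problem that defines $H^k$ in [SU, Lemma 3.7]. For $k\in\mathcal N_U$, Lemma 1 gives $\mathcal H(e_k)=0$. So the matrices $\mu_{\rm eff}$ agree.

* **Geometric average.** In [SU] one takes a constant $c$ from (H) and deletes its components in $\mathcal N_U$. Our $\oint u$ is a possible outcome of this rule, so the two agree whenever the rule is unambiguous.

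* **Electric cell fields.** Since $\nabla C_c^\infty(U)\subset X_0$, the field $\mathcal E(e_k)$ is divergence-free in $U$. So for $k\in\mathcal N_\Sigma$ it solves the cell problem that defines $E^k$ in [SU], and it equals $E^k$ whenever that solution is unique. For disconnected $\Sigma$, uniqueness fails, because the potentials of the components can be shifted independently. Condition (4) selects the solution of least energy, and (11) shows that this is the one that occurs.

* **Permittivity.** In [SU], $(\varepsilon_{\rm eff})_{kl}$ is $\langle E^k\cdot E^l\rangle$ for $k,l\in\mathcal N_\Sigma$ and zero otherwise.

Call $\Sigma$ *aligned* if $N(\Sigma)$ is spanned by coordinate vectors. All the examples in [SU, Section 5] are aligned.

**Corollary 4.** *The conclusions of [SU, Theorem 4.1] hold*

1. *for all bounded sequences of $L^2$ solutions, if $\Sigma$ is aligned;*
2. *without alignment, if $E^\eta,H^\eta\in H^1(\Omega;\mathbb C^3)$, as is literally assumed in [SU, Section 1.1].*

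*Proof.* If $\Sigma$ is aligned, then $Pe_k=e_k$ for $k\in\mathcal N_\Sigma$ and $Pe_k=0$ otherwise. So the matrices $\varepsilon_{\rm eff}$ agree, and (d) is (d′). Also (e) implies (e′). Part 1 therefore follows from Theorem 2.

Part 2 holds for a degenerate reason. Since $H^\eta\in H^1(\Omega)$ and $|\partial\Sigma_\eta|=0$, the second equation of (1) holds in all of $\Omega$. Both fields then solve $\Delta F+\omega^2\varepsilon_0\mu_0F=0$ and are analytic. They vanish on the interior of $\Sigma_\eta$. So on each component of $\Omega$ that meets $R$, they vanish identically for small $\eta$. On the other components, the limits solve the vacuum equations. ∎

The meaningful class is thus that of $L^2$ solutions, for which Theorem 2 holds whether or not $\Sigma$ is aligned.

**Remark.** Identity (3) also proves the inequality $|\mathcal N_\Sigma|+|\mathcal N_U|\le3$, which is left unproved in [SU, Remark 3.10]. By Lemma 1, vectors $c\in N(\Sigma)$ and $d\in N(U)$ are the means of curl-free fields that vanish on $\Sigma$ and on $U$, respectively. So $c\times d=0$ by (3). Hence either one of the two spaces is zero, or both are the same line.

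## 5. Why the constraint must be coordinate-free

The proof of [SU, Lemma 3.2] evaluates the circulation of a constant field $c$ as $c_k\ell_k$ instead of $c\cdot\ell$. For oblique conductors this changes the result.

**Proposition 5.** *Let $\Sigma=\{y\in\mathbb T:\operatorname{dist}(y_1+y_2,\mathbb Z)<\frac14\}$. Then (H) holds and $\mathcal N_\Sigma=\emptyset$. Yet for suitable $R,\Omega,\omega$ there is a bounded sequence of $L^2$ solutions of (1) with $\hat E\not\equiv0$ in $R$. Thus (d′) fails.*

*Proof.* **The geometry.** Both $\Sigma$ and $U$ are quotients of a convex slab by the lattice generated by $\ell^1=(1,-1,0)$ and $\ell^2=e_3$. So $N(\Sigma)=\mathbb Cn$ with $n=(1,1,0)/\sqrt2$, and $\mathcal N_\Sigma=\emptyset$.

A curl-free $L^2$ field on $U$ lifts to a gradient $\nabla q$ on the slab, with $q\in H^1$ on bounded parts. The differences $q(\cdot+\ell^j)-q$ are constants. Choose $c$ so that they equal $c\cdot\ell^j$. Then $q-c\cdot y$ descends to $U$, which proves (H).

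Take $\varepsilon_0=\mu_0=1$, $\omega=1/32$, $\Omega=(-1,1)^3$ and $R=(-a,a)^3$, where $a\in(\frac12,1)$ will be chosen last. For small $\eta$, the set $R_\eta$ is a cube $[-b,b]^3$ with $b>\frac12$. Norms and orthogonality below refer to $L^2(\Omega)$. Define the real spaces

$$
W=\{v\in H(\operatorname{curl},\Omega):v=0\text{ on }\Sigma_\eta\},\qquad
Z=\{v\in W:\operatorname{curl}v=0\},\qquad W'=W\cap Z^\perp .
$$

Since $Z$ is closed in $L^2$, we have $W=Z\oplus W'$.

**A uniform estimate.** We claim that

$$
\|w\|\le16\,\|\operatorname{curl}w\|\qquad(w\in W').
\tag{13}
$$

We use an averaged Poincaré homotopy, as in [IL], chosen to preserve the plates. For $|s|<\frac12$ and $0\le t\le1$, put

$$
p_s(x)=(x\cdot n)n+se_3,\qquad
\Phi_{t,s}(x)=tx+(1-t)p_s(x),\qquad
M_t=D\Phi_{t,s}=tI+(1-t)\,n\otimes n .
$$

The map $\Phi_{t,s}$ preserves $x\cdot n$. By convexity it maps each of $\Omega$ and $R_\eta$ into itself, so it also maps $\Sigma_\eta$ into itself. Define

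$$
KB(x)=\int_0^1\!\int_{-1/2}^{1/2}M_t\big[B(\Phi_{t,s}(x))\times(x-p_s(x))\big]\,ds\,dt .
$$

The Jacobian of $\Phi_{t,s}(x)$ is $t^2$ in the variables $x$, and $t(1-t)$ in the variables $(x_1,x_2,s)$. One of these is at least $t/2$, and the remaining variable ranges over an interval of length at most $2$. Hence

$$
\int_{-1/2}^{1/2}\|B\circ\Phi_{t,s}\|^2\,ds\le\frac4t\,\|B\|^2 .
$$

Since $|M_t|\le1$ and $|x-p_s(x)|\le4$, we obtain $\|KB\|\le4\int_0^12t^{-1/2}\,dt\,\|B\|=16\|B\|$.

For smooth $w$, with $\Phi=\Phi_{t,s}$, the chain rule gives

$$
\partial_t\big[M_t\,w(\Phi)\big]
=\nabla\big[w(\Phi)\cdot\partial_t\Phi\big]+M_t\big[(\operatorname{curl}w)(\Phi)\times\partial_t\Phi\big].
$$

At $t=1$ the bracket on the left is $w$. At $t=0$ it is $n$ times a function of $x\cdot n$, hence curl-free. Integrating in $t$ and $s$ shows that $w-K\operatorname{curl}w$ is curl-free. By density of $C^\infty(\overline\Omega)$ in $H(\operatorname{curl},\Omega)$ [GR], this holds for all $w\in W$.

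For $w\in W$, the field $K\operatorname{curl}w$ vanishes a.e. on $\Sigma_\eta$, so $w-K\operatorname{curl}w\in Z$. If also $w\perp Z$, then $\|w\|\le\|K\operatorname{curl}w\|$. This proves (13).

**The solutions.** Put $F(x)=\frac12\,n\times x$, so that $\operatorname{curl}F=n$. We seek $E^\eta\in W$ with

$$
\int_\Omega\big(\operatorname{curl}E^\eta\cdot\operatorname{curl}v-\omega^2E^\eta\cdot v\big)
=\omega^2\int_\Omega\big(F\cdot\operatorname{curl}v-n\cdot v\big)
\qquad(v\in W).
\tag{14}
$$

This problem splits along $Z\oplus W'$. The $Z$-component of $E^\eta$ is the orthogonal projection of $n$ onto $Z$. On $W'$, by (13), the quadratic form is at least $\frac34\|\operatorname{curl}w\|^2$, so the Lax–Milgram lemma applies. We obtain a solution with $\|E^\eta\|+\|\operatorname{curl}E^\eta\|\le C$, where $C$ is independent of both $\eta$ and $a$.

The right side of (14) vanishes for $v\in C_c^\infty(\Omega\setminus\overline{\Sigma_\eta})$. Therefore $E^\eta$ and $H^\eta=(i\omega)^{-1}\operatorname{curl}E^\eta$ solve (1).

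**The limit.** Test (14) with $v=\mathbf 1_U(x/\eta)\,n$, which belongs to $Z$. This gives

$$
\int_\Omega E^\eta\cdot v=\int_\Omega\mathbf 1_U(x/\eta)\,dx\longrightarrow\tfrac12|\Omega|=4 .
$$

On $R_\eta$ we have $E^\eta\cdot v=E^\eta\cdot n$ a.e., and the rest of $\Omega$ contributes at most $C|\Omega\setminus R_\eta|^{1/2}$. Passing to a two-scale convergent subsequence, we find

$$
\int_R\hat E\cdot n\ \ge\ 4-C\,|\Omega\setminus R|^{1/2}.
$$

The right side is positive when $a$ is close to $1$. ∎
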